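\documentclass{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Vanishing coefficients of powers of the theta function]{Vanishing coefficients of powers of the Jacobi theta function and the bad values of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33E05, 11F27, 30C15, 39A13}
\keywords{Jacobi theta function, zeros of theta series, Sturm sequence, argument principle, $q$-difference equations}

\begin{abstract}
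\noindent We determine which of the Laurent coefficients in
\begin{equation*}
\Big(\sum_{j\in\Z}q^{j(j-1)/2}x^j\Big)^k=\sum_{n\in\Z}\gamma_{k,n}(q)\,x^n
\end{equation*}
vanish for some $0<|q|<1$. This settles a question of Sauloy and Zhang which comes from the Galois theory of $q$-difference equations. By symmetry one may take $0\le n\le k/2$. Exactly five coefficients are then free of zeros, and $\gamma_{k,n}$ has a real zero if and only if $k-2n\ge3$. We also study the \emph{bad values} of $q$, those at which some coefficient vanishes. All of them are transcendental. They are dense in $(-1,0)$, and in a fixed disc around the origin they are all negative. Near every point of the unit circle, on the other hand, they are dense in some open set.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Jacobi theta function} is the basic special function in the analytic theory of linear $q$-difference equations. For $q$ in the punctured disc $\D=\{0<|q|<1\}$ and $x\neq0$, it is given by
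\begin{equation}\label{eq:theta}
\theta_q(x)=\sum_{j\in\Z}q^{j(j-1)/2}x^j=\prod_{j\ge1}(1-q^j)(1+q^{j-1}x)(1+q^{j}x^{-1}).
\end{equation}
For $k\ge1$, its $k$-th power solves $f(qx)=x^{-k}f(x)$ and has a Laurent expansion
\begin{equation*}
\theta_q(x)^k=\sum_{n\in\Z}\gamma_{k,n}(q)\,x^n .
\end{equation*}
Up to a power of $q$, the coefficient $\gamma_{k,n}$ is the theta series of a coset of the root lattice $A_{k-1}$.

In this paper, we study the zeros of the functions $\gamma_{k,n}$. They matter in Galois theory because Sauloy's description \cite{Sauloy} of the wild fundamental group of $q$-difference equations with arbitrary slopes assumes that no $\gamma_{k,n}(q)$ vanishes (his parameter is our $1/q$). Such values of $q$ are called \emph{good}, and the others \emph{bad}. Sauloy and Zhang \cite{SZ} raised two questions: \emph{which coefficients can vanish}, and \emph{which values of $q$ are bad}? They gave a partial answer to the first one and left the second one open.

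We will answer the first question completely, both for complex and for real $q$. Concerning the second, we will show that every algebraic $q$ is good, and we will describe the closure of the bad set on the real axis and near the origin. We will also show that this closure has interior points arbitrarily close to every point of the unit circle.

The closest earlier work is \cite{SZ}. It contains explicit formulas for small $k$ and sufficient conditions for vanishing, obtained from the behaviour of $\gamma_{k,n}(q)$ as $q\to-1$ and from modularity. It also observes that bad values need not be real. We use the same limit $q\to-1$. What we add is the fact that, for real $q$, all zeros of $\theta_q^k$ are real, so that its coefficients form a Sturm sequence. This lets us follow a phase through all the coefficients at once and count real zeros. Comparing that count with the one given by the argument principle then excludes non-real zeros near the origin. Two further arguments are adapted from elsewhere. One is the integrality of modular units \cite{KL}. The other is the principle of Beraha, Kahane and Weiss \cite{BKW}, in the form given by Sokal \cite{Sokal}, that zeros accumulate where two dominant terms have the same size.

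\section{Overview}

When $k$ is clear from the context we write $\gamma_n$ for $\gamma_{k,n}$. Binomial coefficients with an index out of range are zero. The identities $\theta_q(qx)=x^{-1}\theta_q(x)=\theta_q(1/x)$ give
\begin{equation}\label{eq:sym}
\gamma_{k,n+k}=q^n\gamma_{k,n},\qquad \gamma_{k,k-n}=\gamma_{k,n}.
\end{equation}
It is therefore enough to consider $0\le n\le k/2$. In this range $\gamma_{k,n}$ is a power series in $q$ with nonnegative integer coefficients, and $\gamma_{k,n}(0)=\binom kn$. In particular, it has no zeros in $[0,1)$. Our first result decides the vanishing of every coefficient.

\begin{theorem}\label{thm:coeff}
Let $k\ge1$ and $0\le n\le k/2$.
\begin{enumerate}
\item[1).] $\gamma_{k,n}$ has no zero in $\D$ if and only if
\[
(k,n)\in\{(1,0),(2,0),(2,1),(3,1),(4,1)\}.
\]
In all other cases, its zeros accumulate at every point of the unit circle.
\item[2).] $\gamma_{k,n}$ has a real zero in $\D$ if and only if $k-2n\ge3$. It has at least $\lfloor (k-2n+1)/4\rfloor$ distinct zeros in $(-1,0)$.
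\end{enumerate}
\end{theorem}

\noindent We then turn to the countable set of bad values,
\[
\B=\{q\in\D:\ \gamma_{k,n}(q)=0\text{ for some }k\ge1,\ n\in\Z\}.
\]

\begin{theorem}\label{thm:bad}
The set $\B$ has the following properties.
\begin{enumerate}
\item[1).] Every element of $\B$ is transcendental.
\item[2).] $\B\cap\R$ is a dense subset of $(-1,0)$.
\item[3).] There is $r_0>0$ such that every $q\in\B$ with $|q|<r_0$ is real and negative.
\item[4).] Every neighbourhood of every point of the unit circle contains an open disc in which $\B$ is dense.
\end{enumerate}
\end{theorem}

\begin{remark}
Sauloy and Zhang mention that they first expected all bad values to be negative. Parts 3) and 4) show that this expectation is correct near the origin, uniformly in $k$ and $n$, and that it fails on open sets near the boundary.
\end{remark}

The rest of the paper is arranged as follows. Section~\ref{sec:prop} collects the integral representations and asymptotic tools that we need. Section~\ref{sec:real} establishes the Sturm property and deals with real zeros. In Section~\ref{sec:modular} we use modularity to prove transcendence and to complete the proof of Theorem~\ref{thm:coeff}. The last section analyses the coefficients for large $k$, first near the origin and then near roots of unity, and ends with the proof of Theorem~\ref{thm:bad}.

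\section{Properties of $\theta_q$ and $\gamma_{k,n}$}\label{sec:prop}

\subsection{Two integral representations}

Write $\theta_q(e^{2\pi iz})=e^{\pi iz}\vartheta_q(z)$. By \eqref{eq:theta},
\begin{align*}
\vartheta_q(z)&=2\sum_{j\ge0}q^{j(j+1)/2}\cos\big((2j+1)\pi z\big)\\
&=2\cos(\pi z)\prod_{j\ge1}(1-q^j)\big(1+2q^j\cos(2\pi z)+q^{2j}\big).
\end{align*}
Thus $\vartheta_q$ is even, $\vartheta_q(z+1)=-\vartheta_q(z)$, and for real $q$ it is positive on $(-\frac12,\frac12)$. We have
\begin{equation}\label{eq:int1}
\gamma_{k,n}(q)=\int_{-1/2}^{1/2}\vartheta_q(z)^ke^{\pi i(k-2n)z}dz=\int_{-1/2}^{1/2}\vartheta_q(z)^k\cos\big(\pi(k-2n)z\big)dz ,
\end{equation}
and the first integrand is entire with period $1$.

For $q=s^2$ we will also use
\[
\Xi_s(z)=\theta_{s^2}(se^{iz})=\sum_{j\in\Z}s^{j^2}e^{ijz}.
\]
This function has no real zeros and satisfies $\Xi_s(z+\pi)=\Xi_{-s}(z)$. It gives
\begin{equation}\label{eq:int2}
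s^n\gamma_{k,n}(s^2)=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}\Xi_s(z)^ke^{-inz}dz .
\end{equation}

\subsection{The theta function near roots of unity}

Close to a root of unity, $\vartheta_q$ is a sum of narrow Gaussians. This is a case of the classical transformation formula, and we include the computation.

\begin{lemma}\label{lem:gauss}
Let $c\ge1$ be odd, let $a$ be coprime to $c$, and let $q=e^{2\pi ia/c}e^{-2\pi t}$ with $\re t>0$. There are a primitive $2c$-th root of unity $\zeta$, independent of $t$, and a holomorphic function $C(t)\ne0$ such that
\[
\vartheta_q(z)=C(t)\sum_{l\in\Z}\zeta^{l^2}e^{-\pi(z-l/c)^2/t}.
\]
\end{lemma}

\begin{proof}
Choose $b$ with $2b\equiv a \pmod c$, and write $u=j+\frac12$. Then
\[
\vartheta_q(z)=e^{\pi t/4}\sum_{j\in\Z}e^{2\pi ibj(j+1)/c}\,e^{-\pi tu^2+2\pi iuz}.
\]
The integer $y=u-c/2$ satisfies $j(j+1)\equiv y^2+\mathrm{const}\pmod c$. Choose $b'$ with $4bb'\equiv-1\pmod c$. Completing the square in a Gauss sum shows that $e^{2\pi iby^2/c}$ is a nonzero constant multiple of
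\[
\sum_{l=0}^{c-1}e^{2\pi i(b'l^2-ly)/c}=\sum_{l=0}^{c-1}(-1)^le^{2\pi ib'l^2/c}e^{-2\pi ilu/c}.
\]
Now apply Poisson summation in the form
\[
\sum_{u\in\frac12+\Z}e^{-\pi tu^2+2\pi iuw}=t^{-1/2}\sum_{p\in\Z}(-1)^pe^{-\pi(w-p)^2/t},
\]
with $w=z-l/c$. Since $(-1)^{l+p}=(-1)^{(l+cp)^2}$, the claim follows with $\zeta=-e^{2\pi ib'/c}$.
\end{proof}

\subsection{The saddle point formula}

We will use the following standard uniform version of the saddle point method, see \cite[Chapter 5]{dB}. The perturbed case is reduced to Laplace's method by moving the arc slightly, so that it passes through the critical point.

\begin{lemma}\label{lem:saddle}
Let $\Gamma$ be a compact analytic arc containing $0$ in its interior, and let $\mathcal H$ be a compact family of bounded holomorphic functions on a neighbourhood of $\Gamma$. Assume, for each $h_0\in\mathcal H$, that $h_0'(0)=0$ and that $\re h_0|_\Gamma$ has a nondegenerate maximum at $0$ which is attained nowhere else. Then every holomorphic $h$ that is uniformly close enough to $\mathcal H$ has exactly one critical point $z_h$ near $0$, and
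\[
\int_\Gamma e^{\kappa h(z)}dz=\Big(\frac{2\pi}{-\kappa h''(z_h)}\Big)^{1/2}e^{\kappa h(z_h)}\big(1+O(1/\kappa)\big),\qquad\kappa\to+\infty,
\]
uniformly in $h$. The square root makes an acute angle with the tangent of $\Gamma$ at $0$.
\end{lemma}

\section{Zeros on the real axis}\label{sec:real}

\subsection{A Sturm property}

The next lemma is where the location of the zeros of $\theta_q$ enters.

\begin{lemma}\label{lem:sturm}
Let $q\in\D$ be real. If $\gamma_{n}(q)=0$, then $\gamma_{n-1}(q)\gamma_{n+1}(q)<0$.
\end{lemma}

\begin{proof}
By Newton's inequalities \cite[Section 2.22]{HLP}, the coefficients $p_j$ of a real polynomial with only real zeros satisfy
\begin{equation}\label{eq:newton}
p_j^2\ge p_{j-1}p_{j+1}.
\end{equation}
Taking limits of the partial products in \eqref{eq:theta}, we see that \eqref{eq:newton} also holds for the Laurent coefficients of $P\theta_q^k$, whenever $P$ is a real polynomial with only real zeros.

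By \eqref{eq:sym}, every block of consecutive vanishing coefficients is finite. Let $\gamma_n=\dots=\gamma_{n+d-1}=0$ be a maximal block, so that $\gamma_{n-1}\gamma_{n+d}\ne0$. Suppose that $d\ge2$, and take $P=(1+bx)(1+x)^{d-2}$ with $b=\pm1$. Then
\[
p_{n+d-2}=b\gamma_{n-1},\qquad p_{n+d-1}=0,\qquad p_{n+d}=\gamma_{n+d},
\]
which violates \eqref{eq:newton} for one of the two signs. Hence $d=1$, and \eqref{eq:newton} with $P=1$ gives the claim.
\end{proof}

\noindent For $0\le n\le k$ and $0\le\sigma<1$, set
\[
w_n(\sigma)=\gamma_n(-\sigma^2)+i\sigma\gamma_{n+1}(-\sigma^2).
\]
We have $w_n(0)>0$, and $w_n$ never vanishes by Lemma~\ref{lem:sturm}. Let $\Psi_n(\sigma)$ be its continuous argument with $\Psi_n(0)=0$. It plays the role of the Pr\"ufer angle in oscillation theory.

\begin{lemma}\label{lem:phase}
Let $0<\sigma<1$ and $0\le n\le k-1$.
\begin{enumerate}
\item[(i)] If $\Psi_n(\sigma)>N\pi-\frac\pi2$ for an integer $N$, then $\gamma_n$ has at least $N$ distinct zeros in $(-\sigma^2,0)$.
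\item[(ii)] $\big|\Psi_n(\sigma)-\Psi_{n+1}(\sigma)-\frac\pi2\big|<\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\gamma_n(-\sigma^2)$ vanishes whenever $\Psi_n(\sigma)\in\frac\pi2+\pi\Z$, which gives (i).

For (ii), note that $w_n$ and $i\sigma w_{n+1}=-\sigma^2\gamma_{n+2}+i\sigma\gamma_{n+1}$ have the same imaginary part. When it vanishes, their real parts have the same sign by Lemma~\ref{lem:sturm}. Hence their quotient is never a negative real number. Its continuous argument $\Psi_n-\Psi_{n+1}-\frac\pi2$ tends to $-\frac\pi2$ as $\sigma\to0$, so it stays in $(-\pi,\pi)$.
\end{proof}

\subsection{Counting negative zeros}

We can now prove the part of Theorem~\ref{thm:coeff} that concerns real $q$.

\begin{proposition}\label{prop:real}
Let $0\le n\le k/2$ and $m=k-2n$. If $m\le2$, then $\gamma_{k,n}>0$ on $(-1,1)$. In general, $\gamma_{k,n}$ has at least $\lfloor(m+1)/4\rfloor$ distinct zeros in $(-1,0)$.
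\end{proposition}

\begin{proof}
Let $0<r<1$. Since $\sqrt2\cos((2j+1)\pi/4)=(-1)^{j(j+1)/2}$, we have
\begin{equation}\label{eq:neg}
\sqrt2\,\vartheta_{-r}(z)=\vartheta_r(z-\tfrac14)+\vartheta_r(z+\tfrac14).
\end{equation}
For $m\in\{0,1\}$, the second integrand in \eqref{eq:int1} is positive. For $m=2$, we deduce from \eqref{eq:neg} that
\[
\vartheta_{-r}(z)-\vartheta_{-r}(\tfrac12-z)=\sqrt2\,\vartheta_r(z+\tfrac14)>0,\qquad0\le z<\tfrac14 .
\]
Consequently,
\[
\gamma_{k,n}(-r)=2\int_0^{1/4}\big(\vartheta_{-r}(z)^k-\vartheta_{-r}(\tfrac12-z)^k\big)\cos(2\pi z)\,dz>0 .
\]

Now let $r=\sigma^2=e^{-2\pi t}$ and $t\to0$. By \eqref{eq:neg} and Lemma~\ref{lem:gauss} with $c=1$, the function $\vartheta_{-r}$ is, on $[-\frac12,\frac12]$, a constant multiple of
\[
e^{-\pi(z-1/4)^2/t}+e^{-\pi(z+1/4)^2/t}+O\big(e^{-\pi/(16t)}\big).
\]
Put $Z=\int_{-1/2}^{1/2}\vartheta_{-r}^k\,dz$. The probability measures $Z^{-1}\vartheta_{-r}^k\,dz$ thus converge to $\frac12(\delta_{1/4}+\delta_{-1/4})$, and \eqref{eq:int1} yields
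\[
\frac{w_n(\sigma)}{Z}\longrightarrow\cos\frac{\pi m}4+i\cos\frac{\pi(m-2)}4=e^{\pi im/4}.
\]
Hence $\Psi_n(\sigma)$ has a limit $L_n\equiv\pi(k-2n)/4\pmod{2\pi}$ as $\sigma\to1$.

For $n=\lfloor k/2\rfloor$, the positivity of $\gamma_n$ gives $|\Psi_n|<\frac\pi2$, so $L_n=\pi(k-2n)/4$. For smaller $n$, the number $L_n-L_{n+1}-\frac\pi2$ lies in $2\pi\Z$ and has modulus at most $\pi$ by Lemma~\ref{lem:phase}(ii), so it is zero. Therefore $L_n=\pi m/4$ for all $n\le k/2$. Lemma~\ref{lem:phase}(i) now applies to every integer $N<(m+2)/4$, and the largest of these is $\lfloor(m+1)/4\rfloor$.
\end{proof}

\subsection{Density in the negative interval}

The coefficients with $n=0$ already produce a dense set of real zeros.

\begin{proposition}\label{prop:dense}
Every open subinterval of $(-1,0)$ contains a zero of $\gamma_{k,0}$ for all sufficiently large $k$.
\end{proposition}

\begin{proof}
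Let $\sigma$ range over a nondegenerate compact interval $I\subset(0,1)$. For real $z$ we have $\Xi_{i\sigma}=A+iB$, with
\[
A(z)=\sum_{j\text{ even}}\sigma^{j^2}\cos(jz),\qquad B(z)=\sum_{j\text{ odd}}\sigma^{j^2}\cos(jz).
\]
Since $\Xi_{i\sigma}(z+\pi)=\overline{\Xi_{i\sigma}(z)}$, formula \eqref{eq:int2} becomes
\[
\gamma_{k,0}(-\sigma^2)=\frac1\pi\re\int_{-\pi/2}^{\pi/2}\Xi_{i\sigma}(z)^k\,dz .
\]
On $[-\frac\pi2,\frac\pi2]$, the function $A^2+B^2$ attains its maximum only at $0$. This maximum is nondegenerate, because $A''(0),B''(0)<0$. By Lemma~\ref{lem:saddle}, $\gamma_{k,0}(-\sigma^2)$ is a positive multiple of
\[
\cos\big(k\varphi(\sigma)+\chi(\sigma)\big)+O(1/k),\qquad\varphi(\sigma)=\arctan\frac{B(0)}{A(0)},
\]
uniformly on $I$, where $\chi$ is continuous and independent of $k$. The function $\varphi$ is real analytic and positive on $(0,1)$, and it tends to $0$ as $\sigma\to0$. So it is not constant on $I$, and $\gamma_{k,0}(-\sigma^2)$ changes sign on $I$ once $k$ is large.
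\end{proof}

\section{A modular norm and the zero-free coefficients}\label{sec:modular}

Let $k\ge2$ and $q=e^{2\pi i\tau}$ with $\im\tau>0$. The functions
\[
\Theta_n(\tau)=q^{n(k-n)/(2k)}\gamma_{k,n}(q),\qquad n\in\Z/k\Z,
\]
are the theta series of the $k$ cosets of $A_{k-1}$ in its dual lattice. We use the following classical facts, see \cite[Section 3.1]{Ebeling}. The substitution $\tau\mapsto\tau+1$ multiplies $\Theta_n$ by a root of unity, and
\begin{equation}\label{eq:S}
\Theta_n(-1/\tau)=(\tau/i)^{(k-1)/2}\,k^{-1/2}\sum_{l\in\Z/k\Z}e^{2\pi inl/k}\,\Theta_l(\tau).
\end{equation}
Moreover, $\Theta_n^2$ is a modular form of weight $k-1$ for a principal congruence subgroup $\Gamma\subset\mathrm{SL}_2(\Z)$. As usual, $\Delta=q\prod_{l\ge1}(1-q^l)^{24}$ and $j$ is the modular invariant.

\begin{lemma}\label{lem:norm}
Let $k\ge2$ and $0\le n\le k/2$.
\begin{enumerate}
\item[(i)] If $\Theta_n(\tau_0)=0$, then $j(\tau_0)$ is algebraic.
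\item[(ii)] If $\gamma_{k,n}$ has no zero in $\D$, then $\binom kn$ divides all Taylor coefficients of $\gamma_{k,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u=\Theta_n^{24}/\Delta^{k-1}$ is holomorphic and $\Gamma$-invariant. By \eqref{eq:S}, for each $g\in\mathrm{SL}_2(\Z)$ there are algebraic numbers $c_l$ such that
\[
u\circ g=\Big(\sum_lc_l\Theta_l\Big)^{24}\Big/\Delta^{k-1}.
\]
Thus $u\circ g$ is a nonzero Laurent series in $q^{1/(2k)}$ whose coefficients lie in a number field and have bounded denominators. The norm
\[
P=\prod_{g\in\Gamma\backslash\mathrm{SL}_2(\Z)}u\circ g
\]
is invariant under $\mathrm{SL}_2(\Z)$, holomorphic in the upper half-plane and meromorphic at infinity. Hence it is a nonzero polynomial in $j$. Its coefficients are algebraic, because those of its $q$-expansion are. This proves (i).

Suppose now that $\gamma=\gamma_{k,n}$ has no zero in $\D$. Then $P$ has no zeros, so it is a nonzero algebraic constant. Therefore $1/u$, which equals $1/P$ times the product of the remaining factors, has bounded denominators. The same then holds for $\gamma^{-24}$, and for $\gamma^{-1}=\gamma^{23}\gamma^{-24}$. We can thus write
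\[
\gamma=\alpha f_1,\qquad\gamma^{-1}=\beta f_2,
\]
where $\alpha,\beta\in\mathbb Q$ and each of $f_1,f_2\in\Z[[q]]$ has coprime coefficients. Since $\mathbb F_p[[q]]$ is a domain for every prime $p$, the product $f_1f_2$ has coprime coefficients too. It is a constant, so it equals $\pm1$. Hence $f_1(0)=\pm1$ and $\alpha=\pm\binom kn$, which gives (ii).
\end{proof}

\noindent Together with Proposition~\ref{prop:real}, this reduces the classification to a short computation. Let us recall what has to be shown.

\begin{thmone}
Let $k\ge1$ and $0\le n\le k/2$.
\begin{enumerate}
\item[1).] $\gamma_{k,n}$ has no zero in $\D$ if and only if
\[
(k,n)\in\{(1,0),(2,0),(2,1),(3,1),(4,1)\}.
\]
In all other cases, its zeros accumulate at every point of the unit circle.
\item[2).] $\gamma_{k,n}$ has a real zero in $\D$ if and only if $k-2n\ge3$. It has at least $\lfloor (k-2n+1)/4\rfloor$ distinct zeros in $(-1,0)$.
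\end{enumerate}
\end{thmone}

\begin{proof}
Part 2) is Proposition~\ref{prop:real}. For part 1), we first recall the formulas
\begin{gather*}
\gamma_{1,0}=1,\qquad\gamma_{2,0}=\theta_{q^2}(q),\qquad\gamma_{2,1}=\theta_{q^2}(1),\qquad\gamma_{4,1}=\tfrac12\theta_q(1)^3,\\
\gamma_{3,1}=\sum_{a,b\in\Z}q^{a^2+ab+b^2+a+b}=3\prod_{j\ge1}\frac{(1-q^{3j})^3}{1-q^j}.
\end{gather*}
The first line is in \cite[Sections 1.2 and 2.1]{SZ} and the second in \cite{BBG}. By \eqref{eq:theta}, none of these five functions vanishes in $\D$.

Conversely, assume that $k\ge2$ and that $\gamma_{k,n}=\sum_lg_lq^l$ has no zero in $\D$. By part 2), we have $k-2n\le2$. By Lemma~\ref{lem:norm}(ii), $g_0=\binom kn$ divides every $g_l$. From
\[
\theta_q(x)=(1+x)+q(x^2+x^{-1})+q^3(x^3+x^{-2})+O(q^6)
\]
we read off
\begin{align*}
g_1&=k\Big[\tbinom{k-1}{n-2}+\tbinom{k-1}{n+1}\Big],\\
g_2&=\tbinom k2\Big[\tbinom{k-2}{n-4}+2\tbinom{k-2}{n-1}+\tbinom{k-2}{n+2}\Big],\\
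g_3&=\tbinom k3\Big[\tbinom{k-3}{n-6}+3\tbinom{k-3}{n-3}+3\tbinom{k-3}{n}+\tbinom{k-3}{n+3}\Big]+k\Big[\tbinom{k-1}{n-3}+\tbinom{k-1}{n+2}\Big].
\end{align*}
For $k=2n$, $2n+1$ and $2n+2$, the quotient $g_1/g_0$ equals, respectively,
\[
2n-4+\frac4{n+1},\qquad2n-3+\frac6{n+2},\qquad2n-2+\frac{12}{n+3}.
\]
Apart from the pairs listed in the theorem, it is an integer only for $(6,3)$, $(8,3)$, $(9,4)$ and $(20,9)$. These four are excluded by a later coefficient:
\[
\begin{array}{c|c|l}
(k,n)&g_0&\text{coefficient not divisible by }g_0\\\hline
(6,3)&20&g_3=132\\
(8,3)&56&g_3=2024\\
(9,4)&126&g_2=2808\\
(20,9)&167960&g_2=24302520
\end{array}
\]

Finally, if $\Theta_n$ has a zero, then it vanishes on a whole $\Gamma$-orbit. Every rational number is fixed by a parabolic element of $\Gamma$, so this orbit accumulates at every point of $\R$.
\end{proof}

\section{Saddle points and the bad values of $q$}

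\subsection{A disc around the origin}

We will count the zeros of $\gamma_{k,n}$ in a small disc twice, once with the phase $\Psi_n$ and once with the argument principle, and find that the two counts agree. In this subsection $\varepsilon>0$ is small, and the constants in $O(\cdot)$ do not depend on $\varepsilon$, $k$ or $n$.

The function $g(z,s)=s^{-1}\log\Xi_s(z)$ is holomorphic for $|\im z|<2$ and small $|s|$, and $g(z,0)=2\cos z$. For small $s$ and $\beta$, the function $z\mapsto g(z,s)-i\beta z$ has a unique critical point $z_0$ near $0$. Denote its value there by $F(s,\beta)$ and its second derivative by $-2a(s,\beta)$. Both $F$ and $a$ are holomorphic, and they are real for real arguments because $g$ is even in $z$. For $|s|,|\beta|\le\varepsilon$ we have
\begin{equation}\label{eq:F}
F=2+O(\varepsilon),\qquad a=1+O(\varepsilon),\qquad\partial_\beta F=-iz_0=O(\varepsilon).
\end{equation}

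Call a pair $(\sigma,n)$ \emph{admissible} if
\[
\frac1{\varepsilon k}\le\sigma\le\varepsilon,\qquad0\le n\le\varepsilon k\sigma .
\]
For such a pair and $|s|=\sigma$, put $\beta=n/(ks)$ and
\[
\Phi_n(s)=ksF(s,\beta)-\tfrac12\log\big(4\pi ks\,a(s,\beta)\big),\qquad\psi_n(\sigma)=\im\Phi_n(i\sigma)-\frac{n\pi}2 .
\]
Here we take $-\pi\le\arg s\le\frac\pi2$, and the logarithm is real for $s>0$.

\begin{lemma}\label{lem:two}
Let $\varepsilon$ be small enough and let $(\sigma,n)$ be admissible. For $s=i\sigma e^{-id}$ with $0\le d\le\frac\pi2$, we have
\begin{equation}\label{eq:two}
s^n\gamma_{n}(s^2)=e^{\Phi_n(s)}\Big(1+e^{-2i\psi_n(\sigma)-kL(s)}+O(\varepsilon)\Big),
\end{equation}
where $\re L(s)\ge2\sigma d$ and $|\im L(s)|\le\sigma d\,(2d+O(\varepsilon))$.
\end{lemma}

\begin{proof}
Put $\Lambda(s)=s\big(F(s,\beta)+F(-s,-\beta)\big)$ and $L(s)=\Lambda(s)-\Lambda(i\sigma)$. By \eqref{eq:F}, $\Lambda'=4+O(\varepsilon)$, where the derivative takes into account that $\beta$ depends on $s$. Hence $L(s)=4(s-i\sigma)+O(\varepsilon\sigma d)$, which gives the two bounds on $L$. Moreover, $\Phi_n(-s)-\Phi_n(s)=-k\Lambda(s)+\frac{\pi i}2+O(\varepsilon)$ and $\Phi_n(-i\sigma)=\overline{\Phi_n(i\sigma)}$. It follows that
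\begin{equation}\label{eq:ratio}
(-1)^ne^{\Phi_n(-s)-\Phi_n(s)}=e^{-2i\psi_n(\sigma)-kL(s)}\big(1+O(\varepsilon)\big).
\end{equation}

Let $\kappa=k\sigma\ge1/\varepsilon$ and $\omega=\frac\pi2-d$. The integrand in \eqref{eq:int2} is $e^{\kappa h(z)}$, where $h(z)=2e^{i\omega}\cos z+O(\varepsilon)$ on bounded subsets of $|\im z|\le1$. We move the path to $z=x-\frac i2\sin x$, $-\frac\pi2\le x\le\frac{3\pi}2$. Along it,
\[
\re(e^{i\omega}\cos z)=\cos\omega\,\cos x\,\cosh\big(\tfrac12\sin x\big)-\sin\omega\,\sin x\,\sinh\big(\tfrac12\sin x\big).
\]
On the first half, $|x|\le\frac\pi2$, this has a unique and nondegenerate maximum at $x=0$, for every $\omega\in[0,\frac\pi2]$. By Lemma~\ref{lem:saddle}, the first half contributes $e^{\Phi_n(s)}(1+O(\varepsilon))$.

On the second half we substitute $z\to z+\pi$. This replaces $s$ by $-s$, produces a factor $(-1)^n$, and turns the path into the mirror image of the first half. Lemma~\ref{lem:saddle} applies for $d=0$, and hence for $d\le d_0$ with some absolute constant $d_0>0$. The contribution is then $(-1)^ne^{\Phi_n(-s)}(1+O(\varepsilon))$, and \eqref{eq:two} follows from \eqref{eq:ratio}.

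If $d\ge d_0$, then $\re h\le O(\varepsilon)$ on the second half, whereas the critical value of $h$ near $0$ has real part at least $2\sin d_0-O(\varepsilon)$. The relative contribution of the second half is therefore exponentially small in $\kappa$, and so is $e^{-kL(s)}$. Thus \eqref{eq:two} holds in this case too.
\end{proof}

\noindent Formula \eqref{eq:two} determines the phase $\Psi_n$ modulo $2\pi$. The Sturm property removes the ambiguity.

\begin{lemma}\label{lem:match}
Let $\varepsilon$ be small enough and let $k$ be large in terms of $\varepsilon$. If $n\ge0$ and $(\sigma,n+1)$ is admissible, then $\Psi_n(\sigma)=\psi_n(\sigma)+O(\varepsilon)$.
\end{lemma}

\begin{proof}
Taking $d=0$ in \eqref{eq:two} gives
\[
\sigma^n\gamma_n(-\sigma^2)=2\big|e^{\Phi_n(i\sigma)}\big|\big(\cos\psi_n(\sigma)+O(\varepsilon)\big).
\]
By \eqref{eq:F}, $\Phi_{n+1}=\Phi_n+O(\varepsilon)$, and so $\psi_{n+1}=\psi_n-\frac\pi2+O(\varepsilon)$. Hence $w_n(\sigma)$ is a positive multiple of $e^{i\psi_n(\sigma)}+O(\varepsilon)$. This means that
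\[
\Psi_n(\sigma)=\psi_n(\sigma)+2\pi l_n(\sigma)+O(\varepsilon),\qquad l_n(\sigma)\in\Z .
\]
By Lemma~\ref{lem:phase}(ii), $l_n(\sigma)$ does not depend on $n$. By continuity, $l_0(\sigma)$ does not depend on $\sigma\in[1/(\varepsilon k),\varepsilon]$. It remains to evaluate $l_0$ at $\sigma=1/(\varepsilon k)$.

As $k\to\infty$, formula \eqref{eq:int2} shows that $w_0(y/k)\to J_0(2y)+iJ_1(2y)$ uniformly for $0\le y\le1/\varepsilon$, where $J_0,J_1$ are the Bessel functions. Let $A(x)$ be the continuous argument of $J_0(x)+iJ_1(x)$ with $A(0)=0$. Since $J_0'=-J_1$, we have $A'=1$ at every zero of $J_0$. Thus $A=l\pi-\frac\pi2$ at the $l$-th positive zero, and this zero is $l\pi-\frac\pi4+o(1)$ by \cite[Section 15.53]{Watson}. Together with the usual asymptotics of $J_0$ and $J_1$, this gives $A(x)=x-\frac\pi4+o(1)$ as $x\to\infty$. On the other hand, $\psi_0(y/k)\to2y-\frac\pi4$ as $k\to\infty$. Taking $y=1/\varepsilon$, we conclude that $l_0=0$.
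\end{proof}

\begin{proposition}\label{prop:disc}
There is $r_0>0$ such that, for all $k\ge1$ and $0\le n\le k/2$, every zero of $\gamma_{k,n}$ in $|q|<r_0$ is negative and simple.
\end{proposition}

\begin{proof}
Fix $\varepsilon$ so small that the two preceding lemmas apply and all terms $O(\varepsilon)$ below have modulus less than $1/10$. Put $\delta=\varepsilon^2/4$. Since $\gamma_{k,n}(0)\ne0$, finitely many $k$ can be disregarded by decreasing $r_0$. So let $k$ be large.

Suppose first that $n\le\delta k$. Then $(\sigma,n+1)$ is admissible for all $\sigma\in[\varepsilon/2,\varepsilon]$. By \eqref{eq:F}, we have $\psi_n(\varepsilon)-\psi_n(\varepsilon/2)>\pi$. We can therefore choose $\sigma$ in this interval with $\psi_n(\sigma)=N\pi$, $N\in\Z$. By Lemmas~\ref{lem:match} and~\ref{lem:phase}(i), $\gamma_n$ has at least $N$ distinct zeros in $(-\sigma^2,0)$.

For this $\sigma$, the bracket in \eqref{eq:two} has positive real part for all $0\le d\le\frac\pi2$. Indeed, if $k\sigma d\ge1$, then $|e^{-kL}|\le e^{-2}$. If $k\sigma d\le1$, then $d\le\varepsilon$ and $k\im L=O(\varepsilon)$, so that $\re e^{-kL}>0$. Thus $\gamma_n$ does not vanish on the upper half of the circle $|q|=\sigma^2$. As $q$ runs through this half circle, the increment of $\arg\gamma_n$ differs by less than $\pi$ from
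\[
\im\big(\Phi_n(i\sigma)-\Phi_n(\sigma)\big)-\frac{n\pi}2=N\pi .
\]
The increment is a multiple of $\pi$, because $\gamma_n$ is real at both ends. It is therefore equal to $N\pi$. By symmetry and the argument principle, $\gamma_n$ has exactly $N$ zeros in $|q|<\sigma^2$, counted with multiplicity. So all of them are negative and simple. Note that $\sigma^2\ge\delta$.

Suppose next that $\alpha=n/k\in[\delta,\frac12]$. We compute $\gamma_{k,n}$ as a Cauchy integral over $x=\rho e^{iz}$, with $\rho=\alpha/(1-\alpha)$. Near this circle, $\theta_q(x)=1+x+O_\delta(|q|)$. The functions $\log(1+\rho e^{iz})-i\alpha z$ satisfy the hypotheses of Lemma~\ref{lem:saddle} on $[-\frac\pi2,\frac\pi2]$, and their second derivative at $0$ is $-\alpha(1-\alpha)$. On the rest of the circle, $|1+x|\le\sqrt{1+\rho^2}<1+\rho$, so this part is exponentially smaller when $|q|$ is small. Hence there is $r_1>0$, depending only on $\delta$, such that $\gamma_{k,n}$ has no zeros in $|q|<r_1$ for all large $k$.
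\end{proof}

\subsection{Open sets near the unit circle}

Near a root of unity of order $c$, there are $c$ saddle points of almost equal height. We show that the highest one changes as $n/k$ varies.

\begin{proposition}\label{prop:open}
Let $c\ge3$ be odd and let $a$ be coprime to $c$. Every neighbourhood of $e^{2\pi ia/c}$ contains an open disc in which $\B$ is dense.
\end{proposition}

\begin{proof}
Take $q=e^{2\pi ia/c}e^{-2\pi t}$ with $t=\pi/(c^2\lambda)$, where $\lambda$ lies in the rectangle
\[
\Omega_T=\{|\re\lambda-T|<1,\ |\im\lambda|<2\pi\}
\]
and $T$ is large. The map $\lambda\mapsto q$ is open, and $q\to e^{2\pi ia/c}$ as $T\to\infty$. With $\zeta$ as in Lemma~\ref{lem:gauss}, put $v=\zeta e^{-\lambda}$. Let $\mu=(k-2n)/k\in[0,1]$.

\emph{Asymptotics.} We shift the path in \eqref{eq:int1} to $z=x+i\mu t/2$. By Lemma~\ref{lem:gauss}, $\gamma_{k,n}$ is a nonvanishing holomorphic factor times
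\[
I_{k,n}(\lambda)=\int_{-1/(2c)}^{1-1/(2c)}W(x)^kdx,\qquad W(x)=\sum_{l\in\Z}\zeta^{l^2}e^{\pi i\mu l/c}e^{-\lambda(cx-l)^2}.
\]
Split the integral into the $c$ pieces $cx=l+y$, $|y|\le\frac12$. On each piece, $W$ equals a unimodular constant times $e^{-\lambda y^2}H(\lambda y)$, where
\[
H(u)=\sum_{j\in\Z}v^{j^2}e^{j(i\phi+2u)},\qquad e^{i\phi}=\zeta^{2l}e^{\pi i\mu/c}.
\]
Since $\zeta^2$ is a primitive $c$-th root of unity, we may relabel the pieces so that $\phi=\phi_l=\pi(\mu+2l)/c$, with $l\in\Z/c\Z$.

For complex $|y|<\frac13$ we have $H(\lambda y)=1+O(e^{-T/4})$. So for large $T$, Lemma~\ref{lem:saddle} applies on $[-\frac14,\frac14]$, with $\kappa=k|\lambda|$ and $\mathcal H=\{-y^2\}$. For real $\frac14\le|y|\le\frac12$ we have $|W|\le\frac12$. For fixed large $T$ and $k\to\infty$, we obtain
\begin{equation}\label{eq:sum}
I_{k,n}(\lambda)=k^{-1/2}\sum_{l\in\Z/c\Z}b_l\,e^{kf_l(\lambda,\mu)}\big(1+O(1/k)\big)+O(2^{-k}),
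\end{equation}
uniformly in $\lambda$ and $\mu$. Here $|b_l|$ is bounded above and away from zero, and $f_l$ is the critical value of $-u^2/\lambda+\log H(u)$ near $u=0$. It is holomorphic in $\lambda$ and continuous in $\mu$. For $|u|\le1$,
\[
\log H(u)=2v\cos\phi_l+4ivu\sin\phi_l+O\big(|v||u|^2+|v|^2\big).
\]
The critical point is therefore $u=2i\lambda v\sin\phi_l+O(T^2|v|^2)$, and
\begin{equation}\label{eq:fl}
f_l=2vx_l-4\lambda v^2(1-x_l^2)+O(|v|^2),\qquad x_l=\cos\phi_l .
\end{equation}

\emph{The highest saddle point changes.} Fix $\xi$ with
\[
\cos^2\frac\pi c<\xi<\cos\frac\pi c\,\cos\frac\pi{2c}.
\]
For $\mu=0$, the lower bound is the midpoint of $x_0=1$ and the next largest value $\cos(2\pi/c)$. Hence $x_0$ is strictly closer to $\xi$ than all other $x_l$, and this remains true for some $\mu=\mu_0\in(0,\frac12)$. For $\mu=\frac12$, the upper bound is the midpoint of $x_0$ and $x_{-1}<x_0$. Hence $x_{-1}$ is strictly closer to $\xi$ than $x_0$.

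Choose $\lambda_0=T+iY$, $|Y|\le\pi$, such that $\re v=4\xi T|v|^2$. This is possible because $\arg v$ takes all values as $Y$ varies. Then $v^2=-|v|^2(1+O(T|v|))$, and \eqref{eq:fl} gives
\[
\re f_l(\lambda_0,\mu)=4T|v|^2\Big(1+\xi^2-(x_l-\xi)^2+O(1/T)\Big).
\]
For large $T$, the continuous function
\[
D(\lambda,\mu)=\re f_0(\lambda,\mu)-\max_{l\ne0}\re f_l(\lambda,\mu)
\]
thus satisfies $D(\lambda,\mu_0)>0>D(\lambda,\frac12)$ for all $\lambda$ in an open neighbourhood $U\subset\Omega_T$ of $\lambda_0$.

For $\mu\in[\mu_0,\frac12]$, the $c$ numbers $x_l$ are distinct, uniformly in $\mu$. Evaluating \eqref{eq:fl} at points where $v$ is positive and negative, we see that for large $T$ each difference $\re(f_l-f_{l'})$, $l\ne l'$, changes sign in $\Omega_T$. Being harmonic, it vanishes on no open subset.

\emph{Accumulation of zeros.} We now argue as in \cite{Sokal}. Let $\lambda_1\in U$, and choose $\mu\in(\mu_0,\frac12)$ with $D(\lambda_1,\mu)=0$. Suppose that some disc $V\subset U$ around $\lambda_1$ contains no point corresponding to a bad value. Choose $n_k$ with $(k-2n_k)/k\to\mu$. The functions $k^{-1}\log|I_{k,n_k}|$ are then harmonic on $V$ and uniformly bounded above. By \eqref{eq:sum}, they converge to $M=\max_l\re f_l(\cdot,\mu)$ at every point where the maximum is attained by a single index. These points are dense in $V$, so Harnack's principle shows that $M$ is harmonic on $V$.

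For some $l\neq0$, both $M-\re f_0$ and $M-\re f_l$ are nonnegative harmonic functions vanishing at $\lambda_1$. They therefore vanish identically, and $\re(f_0-f_l)=0$ on $V$. This is a contradiction. Hence $\B$ is dense in the image of $U$.
\end{proof}

\noindent All parts of our second main result are now available.

\begin{thmtwo}
The set $\B$ has the following properties.
\begin{enumerate}
\item[1).] Every element of $\B$ is transcendental.
\item[2).] $\B\cap\R$ is a dense subset of $(-1,0)$.
\item[3).] There is $r_0>0$ such that every $q\in\B$ with $|q|<r_0$ is real and negative.
\item[4).] Every neighbourhood of every point of the unit circle contains an open disc in which $\B$ is dense.
\end{enumerate}
\end{thmtwo}

\begin{proof}
By \eqref{eq:sym}, it suffices to consider $0\le n\le k/2$. If $q=e^{2\pi i\tau}\in\B$, then $j(\tau)$ is algebraic by Lemma~\ref{lem:norm}(i). The theorem of Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP} states that $e^{2\pi i\tau}$ and $j(\tau)$ are never both algebraic. This proves 1).

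Part 2) follows from Proposition~\ref{prop:dense} and the positivity of $\gamma_{k,n}$ on $(0,1)$. Part 3) is Proposition~\ref{prop:disc}. Part 4) follows from Proposition~\ref{prop:open}, since the roots of unity of odd order are dense in the circle.
\end{proof}

\noindent For $q$-difference equations, Theorem~\ref{thm:bad} says that the nonvanishing hypothesis of \cite{Sauloy} holds for every algebraic $q\in\D$, and more generally whenever $j(\tau)$ is transcendental. It also holds on the whole slit disc $\{|q|<r_0\}\setminus(-r_0,0]$. On the other hand, the good values do not contain an open dense subset of $\D$.

Theorem~\ref{thm:coeff} can also be read as a statement about product formulas. A product $\prod_j(1-q^j)^{e_j}$ whose exponents grow at most polynomially has no zeros in $\D$. So, up to \eqref{eq:sym}, only the five listed coefficients are constant multiples of such products. This applies in the same way to the generating functions $\gamma_{k,0}\prod_j(1-q^j)^{-k}$ of Andrews' $k$-colored generalized Frobenius partitions \cite{Andrews}, and to their analogues with $n\ne0$.

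Finally, let us indicate what is not proved here. Our radius $r_0$ is not explicit, and we do not describe the closure of $\B$ in the whole disc. We also do not know whether the lower bound $\lfloor(k-2n+1)/4\rfloor$ is always the exact number of real zeros.

\end{document}
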